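\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\mcN}{\mathcal{N}}

\begin{document}

\title{Biquadratic Norms and the \textit{V}-group of a Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Adem, Gao, Karagueuzian and
Min\'a\v{c} that the \textit{W}-group and the \textit{V}-group of a field
coincide if and only if its Witt ring is a group ring $\bbZ/n\bbZ[\Gamma]$.
Each implication comes from one explicit identity in a biquadratic
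extension. The only other ingredients are Kummer theory, a single
induction, and Ware's description of these fields by binary forms, which
is reproved in an appendix.
\end{abstract}

\maketitle

\section{Introduction}

Much of the arithmetic of quadratic forms over a field is recorded in
small quotients of its absolute Galois group. The basic example is the
\textit{W}-group of Min\'a\v{c} and Spira \cite{MS}. This paper concerns
the question of when that group agrees with a natural larger quotient.

Let $F$ be a field of characteristic different from $2$, and let
$E=F^{(2)}$ be the compositum of its quadratic extensions. Denote by
$F^{\{3\}}$ the compositum of all quadratic extensions of $E$, and by
$F^{(3)}$ the compositum of those which are Galois over $F$. The
\textit{V}-\textsl{group} of $F$ is $\Gal(F^{\{3\}}/F)$, and its quotient
$\Gal(F^{(3)}/F)$ is the \textit{W}-\textsl{group}. One calls $F$ a
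\textit{C}-\textsl{field} if its Witt ring $WF$ is isomorphic to
$\bbZ/n\bbZ[\Gamma]$ for some $n\ge0$ and some group $\Gamma$. We shall
prove the following result of Adem, Gao, Karagueuzian and Min\'a\v{c}
\cite[Theorem~3.1]{AGKM}.

\begin{thm}{\rm\textbf{(\ref{t:main})}}
The \textit{W}-group and the \textit{V}-group of $F$ coincide, that is,
$F^{(3)}=F^{\{3\}}$, if and only if $F$ is a \textit{C}-field.
\end{thm}

In \cite{AGKM} one implication is proved by sorting \textit{C}-fields into
three types according to their level and finding a basis for the square
classes of $E$ in each case. The other uses Merkurjev's theorem and a
spectral sequence. The closest earlier work is the simpler proof of Leep
and Smith \cite{LS}, which rests on the behavior of quadratic forms and
norm maps under quadratic extensions. (Our description of \cite{LS}
follows its abstract and the accounts in \cite{GLMS,DMSS}; we have not made
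a line-by-line comparison.)

We also work with norms. Once the \textit{C}-field condition has been
restated as a bound on norm groups, however, we need no theory of quadratic
forms, no exact sequence of square classes and no appeal to Hilbert's
Theorem~90. Nor do we distinguish cases according to the level, or treat
$\sqrt{-1}$ separately. The point is that the following statement passes
directly from one stage of a quadratic tower to the next.

\begin{prop}{\rm\textbf{(\ref{p:tower})}}
Let $F$ be a \textit{C}-field, and let $F\subset K\subset L\subset E$ with
$[K:F]$ finite and $[L:K]=2$. Then the norms from $L$ to $K$ fill at most
two square classes of $K$, and these classes have representatives in $F$.
\end{prop}

One half of the theorem is immediate from this. For the other half we write
down an element $x\in E$ such that $E(\sqrt x)$ is not Galois over $F$.

The individual ingredients have precedents. The passage of the
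\textit{C}-field property to quadratic extensions is known, and to our
knowledge goes back to Ware \cite{Ware}. Lemma~\ref{l:biquad} is a known
consequence of Hilbert's Theorem~90; compare \cite[Theorem~4]{DMSS},
\cite[Appendix~A]{MSc} and the related \cite[Proposition~1.5]{LS}. Our
element $x$ is the usual one from the biquadratic norm lemma
\cite[Lemma~2.14]{Wad}, and that lemma is applied for the same purpose in
\cite[\S\S3--4]{GLMS}. What we offer is the short route through these
ideas. None of the results just cited is assumed.

In \S\ref{s:prelim} we restate both sides of the theorem in terms of norms,
and in \S\ref{s:main} we prove it. Ware's criterion for \textit{C}-fields,
which is also a starting point of \cite{AGKM}, is proved in
\S\ref{s:appendix} for the reader's convenience.

As to notation, $\dot K$ is the multiplicative group of a field $K$, and
$[a]$ is the class of $a$ in $\dot K/\dot K^2$. For a quadratic extension
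$L/K$ we put
\[
\mcN(L/K)=N_{L/K}(\dot L)/\dot K^2\ \subset\ \dot K/\dot K^2 .
\]
Note that $\mcN(K(\sqrt a)/K)$ contains $[-a]$, the class of the norm of
$\sqrt a$.

\section{Preliminaries}\label{s:prelim}

We use Kummer theory in the following form: if $\Delta$ is a subgroup of
$\dot K$, then an element of $\dot K$ is a square in $K(\sqrt\Delta)$
exactly when it lies in $\Delta\dot K^2$. The group $G=\Gal(E/F)$ is
abelian of exponent at most $2$, and every finite subextension of $E/F$ is
generated by square roots of elements of $F$. The next observation is
standard.

\begin{lemma}\label{l:kummer}
$F^{(3)}=F^{\{3\}}$ if and only if $x\,\sigma(x)\in\dot E^2$ for all
$x\in\dot E$ and $\sigma\in G$.
\end{lemma}

\begin{proof}
The conjugates of $E(\sqrt x)$ over $F$ are the fields
$E(\sqrt{\sigma(x)})$. Thus $E(\sqrt x)/F$ is Galois exactly when
$x\,\sigma(x)\in\dot E^2$ for all $\sigma$. Such $x$ form a subgroup
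$\Delta$ containing $\dot E^2$, and $F^{(3)}=E(\sqrt\Delta)$. By Kummer
theory this field is $F^{\{3\}}$ if and only if $\Delta=\dot E$.
\end{proof}

On the other side of the theorem we have Ware's criterion
\cite[1.9]{Ware}, which says that $F$ is a \textit{C}-field exactly when
each anisotropic binary form represents at most two square classes. These
forms are the scalar multiples of norm forms of quadratic extensions, so
the criterion reads as follows.

\begin{proposition}[Ware]\label{p:Ware}
$F$ is a \textit{C}-field if and only if $|\mcN(L/F)|\le2$ for every
quadratic extension $L/F$.
\end{proposition}

\section{Norm Groups and the \textit{V}-group}\label{s:main}

\begin{theorem}\label{t:main}
Let $F$ be a field of characteristic different from $2$. Then
$F^{(3)}=F^{\{3\}}$ if and only if $F$ is a \textit{C}-field.
\end{theorem}

The plan is to bound norm groups over a \textit{C}-field by induction,
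using a factorization in biquadratic extensions as the inductive step. The
converse will be a direct computation.

\begin{lemma}\label{l:biquad}
Let $L/M$ be a biquadratic extension with quadratic subextensions
$K_1,K_2,K_3$. If $x\in\dot L$ and $N_{L/M}(x)\in\dot M^2$, then
$x\in\dot K_1\dot K_2\dot K_3$.
\end{lemma}

\begin{proof}
Let $\sigma_i$ generate $\Gal(L/K_i)$, put $x_i=\sigma_i(x)$, and write
$xx_1x_2x_3=m^2$ with $m\in\dot M$. Let $e_1,e_3\in M$ be the first and
third elementary symmetric functions of $x,x_1,x_2,x_3$. Multiplying out
gives
\begin{equation}\label{e:one}
(xx_1+m)(xx_2+m)(xx_3+m)=x\cdot m(me_1+e_3).
\end{equation}
The $i$-th factor on the left lies in $K_i$, and the coefficient of $x$ on
the right lies in $M$. So we are done if the left side is nonzero for one
of the two choices of $m$.

Otherwise $xx_i=m$ and $xx_j=-m$ for some $i\ne j$. Then $x_i=-x_j$, so
$\sigma_k(x)=-x$, where $k$ is the third index. Choose $d\in\dot K_i$ with
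$\sigma_k(d)=-d$. Then $x/d\in\dot K_k$.
\end{proof}

\begin{proposition}\label{p:tower}
Let $F$ be a \textit{C}-field, and let $F\subset K\subset L\subset E$ with
$[K:F]$ finite and $[L:K]=2$. Then $\mcN(L/K)$ has order at most $2$, and
its elements have representatives in $\dot F$.
\end{proposition}

\begin{proof}
We use induction on $[K:F]$, the case $K=F$ being
Proposition~\ref{p:Ware}. If $K\neq F$, write $K=M(\sqrt a)$ and
$L=K(\sqrt b)$, where $F\subset M$, $[K:M]=2$ and $a,b\in\dot F$. Then
$L/M$ is biquadratic, with quadratic subextensions
\[
K_1=K,\qquad K_2=M(\sqrt b),\qquad K_3=M(\sqrt{ab}).
\]
By induction each group $\mcN_i=\mcN(K_i/M)$ has order at most $2$ and is
represented by elements of $\dot F$. Since $[-a]\in\mcN_1$,
$[-b]\in\mcN_2$ and $[-ab]\in\mcN_3$, we have
\[
[a]\in\mcN_2\mcN_3,\qquad [b]\in\mcN_1\mcN_3 .
\]
It follows that $\mcN_1\cap\mcN_2\cap\mcN_3$ is trivial. Indeed, otherwise
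the $\mcN_i$ would all be the same group of order $2$, and it would
contain the independent classes $[a]$ and $[b]$.

Let $x\in\dot L$. By transitivity of the norm, $[N_{L/M}(x)]$ lies in each
$\mcN_i$, so it is trivial. Lemma~\ref{l:biquad} gives $x=y_1y_2y_3$ with
$y_i\in\dot K_i$, and then
\[
N_{L/K}(x)=y_1^2\,N_{K_2/M}(y_2)\,N_{K_3/M}(y_3).
\]
Hence $\mcN(L/K)$ lies in the image of $\mcN_2\mcN_3$ in
$\dot K/\dot K^2$. The group $\mcN_2\mcN_3$ has order at most $4$ and is
represented by elements of $\dot F$. It contains the nontrivial class
$[a]$, which becomes trivial in $K$, so its image has order at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We use the criterion of Lemma~\ref{l:kummer}. Let $F$ be a
\textit{C}-field, $x\in\dot E$ and $\sigma\in G$. If $\sigma(x)=x$, then
$x\,\sigma(x)$ is a square. If not, $\sigma$ induces an involution of
$L=F(x)$, with fixed field $K$ say, and Proposition~\ref{p:tower} gives
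\[
x\,\sigma(x)=N_{L/K}(x)\in\dot F\dot K^2\subset\dot E^2 .
\]
Thus $F^{(3)}=F^{\{3\}}$.

Now let $F$ fail to be a \textit{C}-field. By Proposition~\ref{p:Ware}
there is a nonsquare $c\in\dot F$ such that $\mcN(F(\sqrt c)/F)$ contains
two independent classes $[a]$ and $[b]$. Write $a=r^2-cs^2$ with
$r,s\in F$. As $a$ is not a square we have $s\ne0$. After dividing $a$ by
$s^2$, and treating $b$ in the same way, we may therefore assume
\[
a=r^2-c,\qquad b=t^2-c\qquad(r,t\in F).
\]
Here $r+t\ne0$, because $a\ne b$. Put $x=r+t+\sqrt a+\sqrt b$, and choose
$\sigma\in G$ fixing $\sqrt a$ and negating $\sqrt b$. Since
$a-b=r^2-t^2$,
\begin{equation}\label{e:two}
x\,\sigma(x)=(r+t+\sqrt a)^2-b=2(r+t)(r+\sqrt a).
\end{equation}
This is an element of $K=F(\sqrt a)$ whose norm to $F$ is $4(r+t)^2c$, a
nonsquare. But $\dot K\cap\dot E^2=\dot F\dot K^2$ by Kummer theory, and
every element of $\dot F\dot K^2$ has square norm. So $x\,\sigma(x)$ is a
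nonsquare in $E$, and $F^{(3)}\ne F^{\{3\}}$.
\end{proof}

\begin{remark}
The argument also shows that $F$ is a \textit{C}-field if and only if
$\dot E$ is generated by elements of degree at most $2$ over $F$. For a
\textit{C}-field, apply the equality $\dot L=\dot K_1\dot K_2\dot K_3$
from the proof of Proposition~\ref{p:tower} repeatedly. Conversely, if $x$
has degree at most $2$, then $x\,\sigma(x)$ equals $x^2$ or lies in $F$,
and so it is a square in $E$.
\end{remark}

\section{Appendix: A Proof of Ware's Criterion}\label{s:appendix}

This appendix proves Proposition~\ref{p:Ware}; a reader willing to quote
\cite{Ware} may omit it. Put $Q=\dot F/\dot F^2$, let $Q_0$ be the subgroup
generated by $[-1]$, and let $I$ be the ideal of even-dimensional forms in
$WF$. We use three textbook facts \cite[Chapters~II and~III]{Lam}.
\begin{enumerate}
\item[(W1)] $WF$ is the quotient of $\bbZ[Q]$ by the ideal generated by
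$1+[-1]$ and the elements $(1-[u])(1-[v])$ with $u,v\in\dot F$ and
$u+v=1$.
\item[(W2)] The map $[a]\mapsto1-\langle a\rangle$ is an isomorphism
$Q\to I/I^2$.
\item[(W3)] If $[c]\in\mcN(F(\sqrt b)/F)$, then
$(1-\langle b\rangle)(1-\langle c\rangle)=0$ in $WF$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{p:Ware}]
Assume first that all the groups $\mcN(L/F)$ have order at most $2$, and
let $R=\bbZ[Q]/(1+[-1])$. If $-1$ is a square, then $R=\bbZ/2\bbZ[Q]$.
Otherwise $R=\bbZ[\Gamma]$, where $\Gamma$ is a complement to $Q_0$ in
$Q$. Let $u+v=1$. The element $(1-[u])(1-[v])$ is zero in $R$ if $[u]=1$,
$[v]=1$ or $[v]=[-u]$. In the remaining case $\mcN(F(\sqrt u)/F)$ contains
$1$, $[v]$ and $[-u]$, which forces $[-u]=1$. Symmetrically $[-v]=1$, and
the element equals $4$. By (W1), $WF$ is $R$ or $R/4R$, so $F$ is a
\textit{C}-field.

Conversely, suppose $WF\cong\bbZ/n\bbZ[\Gamma]$. Then $n$ is even, because
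$WF/I=\bbF_2$, and $A=WF/2WF$ is $\bbF_2[\Gamma]$. Since
$\langle a\rangle^2=1$, squaring on $A$ is the dimension map to $\bbF_2$.
Hence $\Gamma$ has exponent at most $2$, and squaring is also the
augmentation. The image $\mathfrak m$ of $I$ in $A$ is therefore the
augmentation ideal. From (W2) and $2=1-\langle-1\rangle$ we get
\[
Q/Q_0\cong\mathfrak m/\mathfrak m^2\cong\Gamma,
\]
where $\gamma\in\Gamma$ corresponds to the class of $1+\gamma$. We draw two
conclusions.

(i) \emph{If $(1-\langle b\rangle)(1-\langle c\rangle)=0$, then $[b]$ and
$[c]$ are dependent in $Q/Q_0$.} Otherwise they correspond to independent
elements $\gamma,\delta\in\Gamma$. Project $\Gamma$ onto the subgroup
$\Gamma'$ which these generate. The augmentation ideal of
$\bbF_2[\Gamma']$ has cube zero, so the product maps to
$(1+\gamma)(1+\delta)\ne0$, a contradiction.

(ii) \emph{If $-1$ is not a square and $2(1-\langle c\rangle)=0$, then
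$[c]\in Q_0$.} Indeed $2\notin I^2$ by (W2), while $4\in I^2$, so $4$
divides $n$. The annihilator of $2$ in $\bbZ/n\bbZ[\Gamma]$ then lies in
$2WF$. Thus $1-\langle c\rangle$ vanishes in $A$, and $[c]\in Q_0$.

Now let $b$ be a nonsquare and put $\mcN=\mcN(F(\sqrt b)/F)$. If
$[b]=[-1]$, then $\mcN\subset Q_0$ by (W3) and (ii). If $[b]\notin Q_0$,
then $\mcN\subset Q_0\cup[b]Q_0$ by (W3) and (i). In that case $|\mcN|>2$
would make $[-1]$ a nontrivial element of $\mcN$, and (W3) would give
$2(1-\langle b\rangle)=0$, contrary to (ii). So $|\mcN|\le2$ in both
cases.
\end{proof}

\end{document}
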